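\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{KLem}[equation]{Key Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{MainThm}[equation]{Main Theorem}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Remind}[equation]{Reminder}
\newtheorem{Cons}[equation]{Construction}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Hm}{\mathrm{H}}
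\newcommand{\DM}{\mathrm{DM}^{\mathrm{gm}}}
\newcommand{\DATM}{\mathrm{DATM}^{\mathrm{gm}}}
\newcommand{\Kb}{\mathrm{K}_{\mathrm{b}}}
\newcommand{\Db}{\mathrm{D}_{\mathrm{b}}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\tw}[1]{\{#1\}}
\newcommand{\xto}[1]{\xrightarrow{#1}}

\begin{document}

\title{Six real Artin-Tate primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balmer and Gallauer that describes the spectrum of mod-2 Artin-Tate motives over a real closed field as a six-point space. The two generators of the motivic cohomology of the field factor as $\rho=at$ and $\beta=ut$ through an invertible Artin-Tate motive. We show that the primes correspond to the subsets of $\{a,u,t\}$ that contain $a$ or~$u$, each prime being generated by the cones of the chosen maps. A single argument with Koszul objects gives the points, their generators and the topology.
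\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We compute a spectrum of motives directly from the motivic cohomology of the base field. The answer is due to Balmer and Gallauer~\cite{BG22}, and our contribution is the proof. We begin with the statement and then explain the method and its sources.

\subsection*{Motivic result}

Let $F$ be a real closed field, for instance~$\bbR$, and let $\bar F=F(\sqrt{-1})$. Write $E$ for the motive of $\Spec(\bar F)$ in Voevodsky's category $\DM(F;\bbZ/2)$ of~\cite{Voe00}. The objects $\unit(q)$ and $E(q)$, for $q\in\bbZ$, generate a thick subcategory
\[
\cK=\DATM(F;\bbZ/2),
\]
the tensor-triangulated category (\emph{tt-category}) of mod-2 Artin-Tate motives.

\begin{MainThm}[{\cite[Theorem~10.1]{BG22}; see Theorem~\ref{Thm:main}}]
\label{Thm:intro}
For every real closed field~$F$, the spectrum $\Spc(\cK)$ has six points, arranged as follows:
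\[
\xymatrix@R=1em{
\cL_1 && \cN_1
\\
\cL_0 \ar@{-}[u] & \cM_1 \ar@{-}[lu] \ar@{-}[ru] & \cN_0 \ar@{-}[u]
\\
& \cM_0 \ar@{-}[u] \ar@{-}[lu] \ar@{-}[ru]
}
\]
A subset is closed if and only if it is stable under moving upwards along the lines.
\end{MainThm}

We also recover the generators of the primes, the three special motives and the fourteen tt-ideals of~\cite{BG22}; see Section~\ref{sec:applications}. We do not revisit integral coefficients.

\subsection*{Three special morphisms}

The mod-2 motivic cohomology of $F$ is a polynomial ring on two classes $\beta\colon\unit\to\unit(1)$ and $\rho\colon\unit\to\unit(1)[1]$. The cone $L$ of the transfer $\unit\to E$ is $\otimes$-invertible, and there are morphisms
\[
a\colon L\to\unit[1],\qquad u\colon L\to\unit,\qquad t\colon\unit\to L(1)
\]
such that $\rho=at$ and $\beta=ut$. We prove that a prime of $\cK$ is generated by those of the three cones that it contains. The relation $\cone(a)\otimes\cone(u)=0$ rules out two of the eight possibilities, and the other six occur.

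\subsection*{Relation with earlier work}

The proof in~\cite{BG22} passes to filtered representations of the group of order two, by means of Positselski's equivalence~\cite{Pos11}. It classifies the indecomposable filtered modules, studies their exact structure, and builds two tt-functors that detect three points each. A nilpotence lemma and a surjectivity theorem then show that no point is missing, and a further argument glues the two halves. Recently, Schemeil and Sparks~\cite{SS26} described the Artin-Tate spectrum mod~$p$ over every field of characteristic different from~$p$, working inside the motivic category. Their much more general theorem uses a weight complex functor, detection of nilpotence, \'etale and real \'etale comparison theorems and the spectrum of Artin motives. The specializations are found by base change to algebraic and real closures.

Our proof takes no spectrum as input. It needs no algebraic model of~$\cK$, no weight structure, no detection of nilpotence and no gluing. Its one deep ingredient is Voevodsky's computation of motivic cohomology, on which both proofs above also rely.

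The tools we combine have the following origins. The object $L$ and the three morphisms occur in~\cite[\S\S\,3,\,6,\,8]{BG22}, where the counterparts of $a,u,t$ are called $\upsilon,\tilde\eta,\omega$. It is also observed there, once the spectrum is known, that the primes are generated by cones of maps between invertible objects. The trigraded point of view on real Artin-Tate objects is that of Burklund, Hahn and Senger~\cite{BHS20}, whose class `ta' corresponds to~$t$. For $F=\bbR$, our Proposition~\ref{Prop:ring} should be regarded as known from their work. Gradings by invertible objects were developed in tt-geometry by Balmer~\cite{Bal10} and Dell'Ambrogio--Stevenson~\cite{DS14}. Computing a spectrum on open pieces by means of twisted cohomology is the strategy of~\cite[Part~II]{BG25} for permutation modules. In the case of Artin motives, the two pieces where $a$ or $u$ is inverted also appear in a remark of Wilson reported in the introduction of~\cite{DHM22}. Finally, Key Lemma~\ref{Lem:key} adapts the argument of Dell'Ambrogio and Stanley~\cite[\S\,3]{DSt16} on residue field objects. They treat categories generated by the unit, with evenly graded cohomology, and we replace evenness by a count of multidegrees. Everything we need from these sources is proved below.

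\subsection*{Proof outline}

In Section~\ref{sec:cohomology} we add the powers of $L$ as a third grading on motivic cohomology. A short induction shows that the resulting ring agrees with the polynomial ring on $a,u,t$ when the new degree is non-negative, and hence in all degrees once $a$ or $u$ is inverted. In Section~\ref{sec:localizations} we invert a set of variables containing $a$ or~$u$ and form the Koszul object $C$ on the remaining ones. The cohomology of $C$ is a graded field, and it follows that every non-zero tt-ideal of the localization contains~$C$. The theorem is deduced from this in Section~\ref{sec:spectrum}.

\section{Background and notation}
\label{sec:background}

We keep $F$, $\bar F$, $E$ and $\cK$ as above. We set $k=\bbZ/2$ and $C_2=\mathrm{Gal}(\bar F/F)$, and write $\cA$ for the tensor category of finite-dimensional $kC_2$-modules. The following reminders list the facts that the proof of the Main Theorem takes from the literature.

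\begin{Remind}[\cite{Bal05}]
\label{Rmd:Spc}
A \emph{tt-ideal} is a thick subcategory stable under tensoring with any object, and $\ideal{\cdots}$ denotes the tt-ideal generated by the listed objects. The Verdier quotient by a tt-ideal is again a tt-category. A proper tt-ideal $\cP$ is \emph{prime} if $X,Y\notin\cP$ implies $X\otimes Y\notin\cP$. The primes form the space $\Spc(\cK)$, in which the sets $\supp(X)=\{\cP\mid X\notin\cP\}$ are a basis of closed subsets. The closure of a point $\cP$ is $\{\cQ\mid\cQ\subseteq\cP\}$.
\end{Remind}

\begin{Remind}[{\cite[\S\,3.4]{Voe00}}]
\label{Rmd:Artin}
Finite \'etale $F$-schemes and $k$-linear finite correspondences form a tensor category equivalent to that of permutation $kC_2$-modules, which is all of~$\cA$. This gives a tt-functor
\[
\Kb(\cA)\to\cK
\]
on the bounded homotopy category, sending $k$ to $\unit$ and $kC_2$ to~$E$. We use the same name for a complex and its image. The augmentation $\epsilon\colon E\to\unit$ is induced by $\Spec(\bar F)\to\Spec(F)$. The object $E$ is self-dual, and the dual of $\epsilon$ is the inclusion of the invariants $\eta\colon\unit\to E$. Hence $\Hom_{\cK}(\unit,E(q)[p])$ is the motivic cohomology group $\Hm^{p,q}(\bar F;k)$, and composition with $\eta$ is the restriction map from $\Hm^{p,q}(F;k)=\Hom_{\cK}(\unit,\unit(q)[p])$.
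\end{Remind}

\begin{Remind}[\cite{Voe03}]
\label{Rmd:Milnor}
For a field $K$ of characteristic zero, the natural map $\Hm^{p,q}(K;k)\to\Hm^p_{\textrm{\'et}}(K;\mu_2^{\otimes q})$ is bijective for $0\le p\le q$, and its source vanishes in all other bidegrees. The absolute Galois groups of $F$ and $\bar F$ being $C_2$ and~$1$, we get
\[
\Hm^{\bullet,\bullet}(F;k)=k[\beta,\rho]
\qquad\textrm{and}\qquad
\Hm^{\bullet,\bullet}(\bar F;k)=k[\beta]
\]
with $\beta$ in bidegree $(0,1)$ and $\rho$ in bidegree $(1,1)$. Restriction is reduction modulo~$\rho$.
\end{Remind}

\begin{Remind}[{\cite[\S\,3.3]{Voe00}, \cite{CD16}}]
\label{Rmd:etale}
\'Etale realization is a tt-functor $\cK\to\Db(\cA)$ whose composite with $\Kb(\cA)\to\cK$ is the canonical functor. It sends $\rho$ to the Kummer class of $-1$ in $\Hm^1_{\textrm{\'et}}(F;\mu_2)$, which is non-zero.
\end{Remind}

\section{Twisted motivic cohomology}
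\label{sec:cohomology}

In this section we construct $a$, $u$ and~$t$, and compute as much of the trigraded cohomology ring as we need (Proposition~\ref{Prop:ring}).

\begin{Cons}
\label{Cons:L}
In $\Kb(\cA)$, let $L=(\unit\xto{\eta}E)$ be the cone of~$\eta$, in homological degrees $1$ and~$0$. We define $a$ by the associated exact triangle
\begin{equation}
\label{eq:triangle}
\unit\xto{\eta}E\to L\xto{a}\unit[1].
\end{equation}
Since $\epsilon\eta=2=0$, the map $\epsilon$ defines a morphism of complexes $u\colon L\to\unit$. It is a quasi-isomorphism, as its cone is the exact complex
\[
S=(\unit\xto{\eta}E\xto{\epsilon}\unit).
\]
\end{Cons}

\begin{Lem}
\label{Lem:L}
We have $E\otimes S=0$ in~$\cK$, and $L$ is $\otimes$-invertible.
\end{Lem}

\begin{proof}
Both statements hold already in $\Kb(\cA)$. The complex $E\otimes S$ is bounded, exact and made of free modules, so it is contractible. The complex $L\otimes L^\vee$ has the form $E\to\unit\oplus(E\otimes E)\to E$, and by the K\"unneth formula its homology is $\unit$, in the middle degree zero. As the module $E$ is injective and projective, the two outer terms split off as contractible summands. Thus $L\otimes L^\vee\cong\unit$.
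\end{proof}

\begin{Not}
\label{Not:twist}
For $d=(p,q,n)\in\bbZ^3$ and $X\in\cK$, set
\[
X\tw{d}=X\otimes L^{\otimes-n}(q)[p]
\qquad\textrm{and}\qquad
\Hm(X)=\bigoplus_{d\in\bbZ^3}\Hom_{\cK}(\unit,X\tw{d}).
\]
We call the objects $X\tw{d}$ the \emph{twists} of~$X$. Because $\End_{\cK}(\unit)=\bbZ/2$, there is at most one isomorphism between any two invertible objects. So the identifications $\unit\tw{d}\otimes\unit\tw{e}\cong\unit\tw{d+e}$ are automatically associative and commutative. It follows that
\[
R=\Hm(\unit)
\]
is a commutative $\bbZ^3$-graded ring and that $\Hm$ is a homological functor to graded $R$-modules. We regard a map $\unit\tw{e}\to\unit\tw{e+d}$ as an element $x\in R$ of degree $|x|=d$. Multiplication by $x$ on $\Hm(X)$ is induced by $X\otimes x\colon X\to X\tw{d}$. The \emph{Koszul object} of $x$ is defined by the exact triangle
\begin{equation}
\label{eq:Kos}
\unit\tw{-|x|}\xto{x}\unit\to\Kos(x)\to\unit\tw{-|x|}[1].
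\end{equation}
For example, $|a|=(1,0,1)$ and $\Kos(a)\cong E$, while $|u|=(0,0,1)$ and $\Kos(u)\cong S$.
\end{Not}

\begin{Rem}
\label{Rem:generation}
By~\eqref{eq:triangle}, the twists of $\unit$ generate $\cK$ as a thick subcategory. In particular, a thick subcategory of $\cK$ that is stable under twists is a tt-ideal.
\end{Rem}

\begin{Lem}
\label{Lem:t}
There is an element $t\in R$ of degree $(0,1,-1)$ with $at=\rho$ and $ut=\beta$.
\end{Lem}

\begin{proof}
The class $\rho$ restricts to zero over~$\bar F$, that is, $\eta(1)[1]\circ\rho=0$. By~\eqref{eq:triangle} we can write $\rho=at$ for some $t\colon\unit\to L(1)$. The \'etale realization of $t$ is non-zero because that of $\rho$ is, and the realization of the quasi-isomorphism $u$ is invertible. Hence $ut$ is a non-zero element of $\Hm^{0,1}(F;k)=\{0,\beta\}$.
\end{proof}

\begin{Prop}
\label{Prop:ring}
Let $A=k[a,u,t]$ be the polynomial ring, graded by the above degrees. The canonical homomorphism $A\to R$ is bijective in all degrees $(p,q,n)$ with $n\ge0$. Consequently it becomes an isomorphism when $a$ or $u$ is inverted.
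\end{Prop}

\begin{proof}
For a graded module~$M$, let $M_n$ be the sum of its components of degree $(p,q,n)$ over all $p$ and~$q$. The monomials $a^iu^jt^q$ with $i+j-q=n$ form a basis of~$A_n$. Therefore
\[
A_0=k[at,ut]
\qquad\textrm{and}\qquad
A_n=aA_{n-1}\oplus u^nk[ut]\quad\textrm{for }n\ge1.
\]
The map $A_0\to R_0=k[\rho,\beta]$ is bijective by Lemma~\ref{Lem:t}. Let $n\ge1$ and suppose that $A_{n-1}\to R_{n-1}$ is bijective. By Reminders~\ref{Rmd:Artin} and~\ref{Rmd:Milnor}, the map $\eta_*\colon R_0\to\Hm(E)_0$ restricts to a bijection $k[\beta]\to\Hm(E)_0$. Moreover $u$ acts bijectively on $\Hm(E)$, since $E\otimes\Kos(u)=0$. So the composite
\[
u^nk[ut]\to R_n\xto{\eta_*}\Hm(E)_n
\]
is bijective. In particular $\eta_*\colon R_n\to\Hm(E)_n$ is onto, and the long exact sequence of~\eqref{eq:triangle} gives a short exact sequence
\[
0\to R_{n-1}\xto{a}R_n\xto{\eta_*}\Hm(E)_n\to0.
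\]
The first summand of $A_n$ maps bijectively onto the kernel of $\eta_*$ and the second onto the quotient $\Hm(E)_n$. Hence $A_n\to R_n$ is bijective.

Finally, multiplication by $a$ or by $u$ raises $n$ by one. Every element of the kernel or cokernel of $A\to R$ is thus killed by a power of~$a$ and by a power of~$u$.
\end{proof}

\section{Six central localizations}
\label{sec:localizations}

We now introduce the candidates for the primes and study the corresponding quotients of~$\cK$, all six at once.

\begin{Def}
A subset $I\subseteq\{a,u,t\}$ is \emph{admissible} if it contains $a$ or~$u$. For such an~$I$, set
\[
\cP_I=\ideal{\Kos(x)\mid x\in I},
\qquad
\cK_I=\cK/\cP_I,
\qquad
C_I=\bigotimes_{x\notin I}\Kos(x),
\]
where $x$ ranges in $\{a,u,t\}$ and the empty tensor product is~$\unit$. For $X\in\cK$, let $\Hm_I(X)=\bigoplus_d\Hom_{\cK_I}(\unit,X\tw{d})$.
\end{Def}

The first part of the next lemma is a multigraded form of \cite[Theorem~3.6]{Bal10}.

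\begin{Lem}
\label{Lem:localization}
Let $I$ be admissible and $X\in\cK$.
\begin{enumerate}[\rm(a)]
\item We have $\Hm_I(X)\cong\Hm(X)[I^{-1}]$. In particular, $\Hm_I(\unit)\cong A[I^{-1}]$.
\item The $A[I^{-1}]$-module $\Hm_I(X)$ is finitely generated.
\item If $\Hm_I(X)=0$ then $X=0$ in~$\cK_I$.
\end{enumerate}
\end{Lem}

\begin{proof}
The elements of $I$ are invertible in~$\cK_I$, which gives a natural map $\phi\colon\Hm(X)[I^{-1}]\to\Hm_I(X)$. The kernel of the homological functor $\Hm(-)[I^{-1}]$ is a tt-ideal by Remark~\ref{Rem:generation}. It contains $\Kos(x)$ for $x\in I$ by~\eqref{eq:Kos}, so it contains~$\cP_I$. A map $\unit\to X\tw{d}$ that vanishes in $\cK_I$ factors through an object of~$\cP_I$ and therefore vanishes in $\Hm(X)[I^{-1}]$. Thus $\phi$ is injective. Any map $\unit\to X\tw{d}$ in $\cK_I$ is a fraction $w^{-1}f$, where $f\colon\unit\to Y$ and $w\colon X\tw{d}\to Y$ are maps in $\cK$ and $\cone(w)\in\cP_I$. As $w$ induces an isomorphism on $\Hm(-)[I^{-1}]$, this fraction lies in the image of~$\phi$. With Proposition~\ref{Prop:ring}, this proves~(a).

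The ring $A[I^{-1}]$ is noetherian, so the objects satisfying~(b) form a thick subcategory. It contains the twists of~$\unit$, hence equals~$\cK$. Similarly, if $\Hm_I(X)=0$ then the objects $Y$ with $\Hom_{\cK_I}(Y,X[i])=0$ for all~$i$ form a thick subcategory containing the twists of~$\unit$. Taking $Y=X$ gives~(c).
\end{proof}

\begin{Rem}
\label{Rem:degrees}
The degrees $|a|=(1,0,1)$, $|u|=(0,0,1)$ and $|t|=(0,1,-1)$ form a basis of~$\bbZ^3$. For $x\in\{a,u,t\}$, we call the coordinate along $|x|$ the \emph{$x$-degree}. The $x$-degree of a monomial is simply the exponent of~$x$. Suspension is the twist by $|a|-|u|$.
\end{Rem}

\begin{KLem}
\label{Lem:key}
Let $I$ be admissible. Then $C_I$ is non-zero in~$\cK_I$. For every non-zero object $X$ of~$\cK_I$, the object $X\otimes C_I$ is isomorphic in $\cK_I$ to a non-empty finite direct sum of twists of~$C_I$.
\end{KLem}

\begin{proof}
We work in $\cK_I$ and write $C=C_I$. The subring $\kappa=k[x^{\pm1}\mid x\in I]$ of $A[I^{-1}]$ is a graded field, because its non-zero homogeneous elements are monomials. The variables outside $I$ form a regular sequence in $A[I^{-1}]$, in any order. Tensoring with the triangles~\eqref{eq:Kos} one at a time, we find that the maps $\unit\to\Kos(x)$ and $\unit\to C$ induce isomorphisms
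\begin{equation}
\label{eq:H(C)}
\Hm_I(\Kos(x))\cong A[I^{-1}]/(x)\quad\textrm{for }x\notin I,
\qquad\textrm{and}\qquad
\Hm_I(C)\cong\kappa.
\end{equation}
In particular $C\neq0$.

We claim that $\Kos(x)\otimes x\colon\Kos(x)\to\Kos(x)\tw{|x|}$ is zero for $x\notin I$. Its composite with $\unit\to\Kos(x)$ vanishes by~\eqref{eq:H(C)}. By~\eqref{eq:Kos}, it therefore factors through a map $\unit\tw{-|x|}[1]\to\Kos(x)\tw{|x|}$, that is, through an element of $\Hm_I(\Kos(x))$ of degree
\[
2|x|-|a|+|u|.
\]
The $x$-degree of this element is $1$, $3$ or~$2$, according as $x$ is $a$, $u$ or~$t$. But $\Hm_I(\Kos(x))$ is concentrated in $x$-degree zero by~\eqref{eq:H(C)}, and the claim follows.

Set $Z=X\otimes C$. By the claim, $Z\otimes x=0$ for every $x\notin I$. So the finitely generated module $\Hm_I(Z)$ is killed by these variables and has a finite homogeneous basis $f_j\colon\unit\tw{d_j}\to Z$ over~$\kappa$. Furthermore, for $x\notin I$, any map $f\colon Y\to Z$ satisfies
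\[
f\circ(Y\otimes x)=(Z\otimes x)\circ f\tw{-|x|}=0
\]
and thus extends along $Y\to Y\otimes\Kos(x)$. Applying this for each $x\notin I$ in turn, we extend $f_j$ to a map $C\tw{d_j}\to Z$. By~\eqref{eq:H(C)}, the resulting map
\[
\textstyle\bigoplus_jC\tw{d_j}\to Z
\]
induces a bijection on~$\Hm_I$. Its cone is then zero by Lemma~\ref{Lem:localization}\,(c).

To see that $Z\neq0$, it suffices to show that $Y\otimes\Kos(x)=0$ implies $Y=0$ when $x\notin I$. For such a~$Y$, the variable $x$ acts bijectively on $\Hm_I(Y)$. The $x$-degrees occurring in this finitely generated module are bounded below, and multiplication by $x$ raises them. Hence $\Hm_I(Y)=0$, and so $Y=0$.
\end{proof}

\section{Spectrum of mod-2 real Artin-Tate motives}
\label{sec:spectrum}

Here is the Main Theorem, together with generators for the primes.

\begin{Thm}
\label{Thm:main}
Let $F$ be a real closed field. The primes of $\cK=\DATM(F;\bbZ/2)$ are the tt-ideals $\cP_I$ for the six admissible subsets $I\subseteq\{a,u,t\}$. For $x\in\{a,u,t\}$ we have $\Kos(x)\in\cP_I$ if and only if $x\in I$. Thus $\Spc(\cK)$ is the space
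\[
\xymatrix@R=1.2em@C=1.5em{
\cL_1=\cP_{\{a\}} && \cN_1=\cP_{\{u\}}
\\
\cL_0=\cP_{\{a,t\}} \ar@{-}[u]
& \cM_1=\cP_{\{a,u\}} \ar@{-}[lu] \ar@{-}[ru]
& \cN_0=\cP_{\{u,t\}} \ar@{-}[u]
\\
& \cM_0=\cP_{\{a,u,t\}} \ar@{-}[u] \ar@{-}[lu] \ar@{-}[ru]
}
\]
whose closed subsets are those stable under moving upwards.
\end{Thm}

\begin{proof}
Let $I$ be admissible. By Key Lemma~\ref{Lem:key}, the category $\cK_I$ is non-zero. If $X$ and $Y$ are non-zero in~$\cK_I$ then $X\otimes Y\otimes C_I$ is a non-empty sum of twists of $X\otimes C_I\neq0$, so $X\otimes Y\neq0$. This shows that $\cP_I$ is prime. It contains $\Kos(x)$ for $x\in I$ by definition, and for no other $x$ because $C_I\notin\cP_I$.

Conversely, let $\cP$ be a prime and let $I=\{x\in\{a,u,t\}\mid\Kos(x)\in\cP\}$. This set is admissible, since $\Kos(a)\otimes\Kos(u)=0$ by Lemma~\ref{Lem:L}. We have $\cP_I\subseteq\cP$, and $C_I\notin\cP$ as $\cP$ is prime. If $X\notin\cP_I$ then a twist of $C_I$ is a direct summand of $X\otimes C_I$ in~$\cK_I$, hence also in $\cK/\cP$. As $C_I$ is non-zero in $\cK/\cP$, so is~$X$. Therefore $\cP=\cP_I$.

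By the first paragraph, $\cP_I\subseteq\cP_J$ holds exactly when $I\subseteq J$. So the six primes are distinct and their closures are as pictured (Reminder~\ref{Rmd:Spc}). In a finite space, the closed subsets are the unions of closures of points.
\end{proof}

\section{Applications}
\label{sec:applications}

We conclude by matching this description with that of~\cite{BG22}, to which the two corollaries below are due.

\begin{Cor}
The six primes are
\begin{align*}
\cL_1&=\ideal{E}, & \cM_1&=\ideal{E,S}, & \cN_1&=\ideal{S},\\
\cL_0&=\ideal{\cone(\rho)}, & \cM_0&=\ideal{\cone(\beta\rho)}, & \cN_0&=\ideal{\cone(\beta)}.
\end{align*}
The three motives $E$, $S$ and $\cone(\beta)\otimes\cone(\rho)$ have supports $\{\cN_0,\cN_1\}$, $\{\cL_0,\cL_1\}$ and $\{\cL_1,\cM_1,\cN_1\}$ respectively.
\end{Cor}

\begin{proof}
Recall that $\Kos(a)\cong E$ and $\Kos(u)\cong S$. In any quotient of $\cK$ by a tt-ideal, a product $xy$ of homogeneous elements of $R$ is invertible if and only if both factors are. Hence $\ideal{\cone(xy)}=\ideal{\Kos(x),\Kos(y)}$, and the second row follows from $\rho=at$ and $\beta=ut$. By Theorem~\ref{Thm:main}, the prime $\cP_I$ lies in $\supp(E)$ exactly when $a\notin I$, and in $\supp(S)$ exactly when $u\notin I$. It lies in the third support exactly when $I$ contains neither $\{u,t\}$ nor $\{a,t\}$. For admissible $I$ this means $t\notin I$.
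\end{proof}

\begin{Cor}
The category $\cK$ has exactly fourteen tt-ideals.
\end{Cor}

\begin{proof}
As $\cK$ is rigid \cite[Theorem~4.3.2]{Voe00}, all its tt-ideals are radical. Since $\Spc(\cK)$ is finite, they correspond to its closed subsets by \cite[Theorem~4.10]{Bal05}. Let $V=\{\cL,\cM,\cN\}$ be the space with generic point $\cM$ and closed points $\cL$ and~$\cN$. Sorting the six points by their subscript, we see that a closed subset of $\Spc(\cK)$ is a pair $Z_0\subseteq Z_1$ of closed subsets of~$V$. For $Z_1=\varnothing$, $\{\cL\}$, $\{\cN\}$, $\{\cL,\cN\}$ and~$V$, there are respectively $1$, $2$, $2$, $4$ and $5$ choices of~$Z_0$.
\end{proof}

\begin{Rem}
The picture has a geometric reading, which was not used above. For $n\ge0$, multiplication by $t^n$ identifies $A_n$ with the ideal $(\beta,\rho)^n$ of $A_0=k[\beta,\rho]$. So Proposition~\ref{Prop:ring} says that $\bigoplus_{n\ge0}R_n$ is the Rees algebra defining the blow-up of the plane $\Spec(k[\beta,\rho])$ at the origin. This toric surface has homogeneous coordinates $a,u,t$, with $a$ and $u$ not both zero. Its six torus orbits are indexed by the set $I$ of non-vanishing coordinates, just like our primes. The three points $\cL_1,\cM_1,\cN_1$, called `pure' in~\cite{BG22}, match the orbits in the exceptional line $t=0$.
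\end{Rem}

\begin{thebibliography}{DHM22}

\bibitem[Bal05]{Bal05}
Paul Balmer.
\newblock The spectrum of prime ideals in tensor triangulated categories.
\newblock {\em J. Reine Angew. Math.}, 588:149--168, 2005.

\bibitem[Bal10]{Bal10}
Paul Balmer.
\newblock Spectra, spectra, spectra -- tensor triangular spectra versus {Z}ariski spectra of endomorphism rings.
\newblock {\em Algebr. Geom. Topol.}, 10(3):1521--1563, 2010.

\bibitem[BG22]{BG22}
Paul Balmer and Martin Gallauer.
\newblock Three real {A}rtin-{T}ate motives.
\newblock {\em Adv. Math.}, 406, 2022. arXiv:1906.02941.

\bibitem[BG25]{BG25}
Paul Balmer and Martin Gallauer.
\newblock The geometry of permutation modules.
\newblock {\em Invent. Math.}, 241, 2025. arXiv:2307.04398.

\bibitem[BHS20]{BHS20}
Robert Burklund, Jeremy Hahn, and Andrew Senger.
\newblock Galois reconstruction of {A}rtin-{T}ate $\mathbb{R}$-motivic spectra.
\newblock arXiv:2010.10325, 2020.

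\bibitem[CD16]{CD16}
Denis-Charles Cisinski and Fr{\'e}d{\'e}ric D{\'e}glise.
\newblock {\'E}tale motives.
\newblock {\em Compos. Math.}, 152(3):556--666, 2016.

\bibitem[DHM22]{DHM22}
Daniel Dugger, Christy Hazel, and Clover May.
\newblock Equivariant $\underline{\mathbb{Z}/\ell}$-modules for the cyclic group ${C}_2$.
\newblock arXiv:2203.05287, 2022.

\bibitem[DS14]{DS14}
Ivo Dell'Ambrogio and Greg Stevenson.
\newblock Even more spectra: tensor triangular comparison maps via graded commutative 2-rings.
\newblock {\em Appl. Categ. Structures}, 22(1):169--210, 2014. arXiv:1204.2185.

\bibitem[DSt16]{DSt16}
Ivo Dell'Ambrogio and Donald Stanley.
\newblock Affine weakly regular tensor triangulated categories.
\newblock {\em Pacific J. Math.}, 285(1):93--109, 2016. arXiv:1511.02395.

\bibitem[Pos11]{Pos11}
Leonid Positselski.
\newblock Mixed {A}rtin-{T}ate motives with finite coefficients.
\newblock {\em Mosc. Math. J.}, 11(2):317--402, 2011.

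\bibitem[SS26]{SS26}
Jean Paul Schemeil and Fraser Sparks.
\newblock Tate and {A}rtin--{T}ate motivic tensor-triangular geometry.
\newblock arXiv:2610.40806, 2026.

\bibitem[Voe00]{Voe00}
Vladimir Voevodsky.
\newblock Triangulated categories of motives over a field.
\newblock In {\em Cycles, transfers, and motivic homology theories}, volume 143 of {\em Ann. of Math. Stud.}, pages 188--238. Princeton Univ. Press, 2000.

\bibitem[Voe03]{Voe03}
Vladimir Voevodsky.
\newblock Motivic cohomology with $\mathbb{Z}/2$-coefficients.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 98:59--104, 2003.

\end{thebibliography}

\end{document}
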